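\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\XX}{\mathfrak{X}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{df}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Cancellations and infinitely transitive models]{Cancellations and explicit infinitely transitive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bogomolov, Karzhemanov and Kuyumzhiyan, an $n$-dimensional variety with $n$ transversal, birationally trivial $\PP^1$-fibrations is stably birational to an infinitely transitive variety. We give a short, self-contained proof. The model is defined by a list of generators, and it works because polynomials in one variable over a field form a principal ideal domain. A variant of the construction shows that two new variables are enough, whatever $n$ is.
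\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to turn several rulings of a variety into regular actions of the additive group $\Ga$ on a single variety, stably birational to the given one. For a variety $X$ over a field $\kk$, write $\SAut(X)$ for the group of automorphisms generated by all regular $\Ga$-actions on $X$.

\begin{df}[see \cite{AFKKZ,BKK}]
A variety $X$ is \emph{infinitely transitive} if, for every $m$, the ordered $m$-tuples of distinct points of $X$ form one orbit of $\SAut(X)$. It is \emph{stably b-infinitely transitive} if some purely transcendental extension $\kk(X)(y_1,\dots,y_r)$ has an infinitely transitive model.
\end{df}

The basic example is $\Af^n$ with $n\ge2$, see \cite{KZ}. Infinite transitivity implies unirationality (cf.\ \cite[Proposition 5.1]{AFKKZ}). Bogomolov, Karzhemanov and Kuyumzhiyan \cite{BKK} conjectured that, conversely, unirational varieties are stably b-infinitely transitive. Their main theorem, restated as Theorems~\ref{t:field} and~\ref{t:geom} below, establishes this for varieties with enough rulings.

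The proof in \cite{BKK} takes a smooth projective model on which all the rulings are regular, and builds a torus bundle from ample line bundles on their bases. An intersection matrix has to be nondegenerate, which is arranged by two inductions involving further stabilizations and blow-ups. Points are then moved along chains of rational curves, using the infinite transitivity of toric surfaces from \cite{AKZ}.

Our proof needs none of these steps. We write down a finitely generated algebra \eqref{e:A} and check that each ruling gives an open subset $Z_i\times\Af^n$ of its spectrum. A general line through a point of $\Af^n$, $n\ge 2$, misses any given finite set of other points, and infinite transitivity follows from this. No result on flexible or infinitely transitive varieties is assumed. The proof of Theorem~\ref{t:field} occupies Sections~\ref{s:model} and~\ref{s:proof}. The rest consists of comments and complements, among them the reduction from $n$ new variables to two (Theorem~\ref{t:two}).

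\begin{oss}
Several ideas below are borrowed. The use of one homogenizing variable for each ruling comes from \cite{BKK}. Extending a $\Ga$-action from a cylinder to an affine cone by clearing denominators is the method of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}. It leads to the criteria for cones and universal torsors in \cite{Per,APS,MPS}, which are the closest later results that we know. These criteria assume that a given variety is covered by suitable cylinders or flexible charts, and they rely on the general theorem that transitivity implies infinite transitivity. Our Proposition~\ref{p:crit} also follows from that theorem \cite[Theorem 2.2]{AFKKZ}. We prove it directly, with the shears and general position arguments of \cite{KZ,AFKKZ} and \cite[Section 2]{APS}. Their delicate step, which is to put the points on distinct $\Ga$-orbits, is immediate in our situation. What appears to be new is the use of the algebra \eqref{e:A}, and Theorem~\ref{t:two}.
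\end{oss}

\begin{nota}
We use the following conventions.
\begin{itemize}
\item The field $\kk$ is algebraically closed of characteristic zero, and varieties are irreducible.
\item A \emph{model} of a finitely generated field $L\supseteq\kk$ is a variety with function field $L$.
\item $\Der_F L$ is the $L$-vector space of derivations of $L$ vanishing on a subfield $F$.
\item For a subfield $F$ and a subring $A$ of $L$, the subring they generate is written $FA$.
\end{itemize}
\end{nota}

\section{Varieties with independent cancellations}

\subsection{The set-up}

Let $K=\kk(X)$, where $\dim X=n\ge1$. Following \cite{BKK}, a \emph{cancellation} of $K$ is a presentation $K=K_i(x_i)$, where $\kk\subseteq K_i$ and $x_i$ is transcendental over $K_i$. It determines the derivation $\partial_i\in\Der_{K_i}K$ with $\partial_i x_i=1$. We call cancellations \emph{independent} if their derivations are linearly independent over $K$.

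\begin{teo}[cf.\ {\cite[Theorem 2.1]{BKK}}]\label{t:field}
If $K$ has $n$ independent cancellations, then the purely transcendental extension $K(y_1,\dots,y_n)$ has a smooth quasi-affine infinitely transitive model.
\end{teo}

The geometric form of the statement is as follows.

\begin{teo}[{\cite[Theorem 2.2]{BKK}}]\label{t:geom}
Let $\pi_i\colon X\to Y_i$, $1\le i\le n$, be morphisms from a smooth projective $n$-fold to normal projective varieties. Suppose that
\begin{enumerate}
\item each $\pi_i$ has general fiber $\PP^1$ and a section over a dense open subset of $Y_i$;
\item at a general point of $X$, the tangent lines to the $n$ fibers span the tangent space.
\end{enumerate}
Then $X$ is stably b-infinitely transitive.
\end{teo}

This follows from Theorem~\ref{t:field}. Indeed, by (1) the generic fiber of $\pi_i$ is a smooth curve of genus zero with a rational point over $K_i=\kk(Y_i)$, so $K=K_i(x_i)$. The nonzero rational vector field $\partial_i$ is tangent to the fibers of $\pi_i$. Hence (2) says exactly that these cancellations are independent.

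\begin{oss}
In \cite[Theorem 2.1]{BKK} the hypothesis is worded as algebraic independence of the $x_i$, and is then identified with condition (2), under which the proof is carried out. It has to be read as (2), because the literal wording admits counterexamples. Let $E$ be an elliptic curve, $t\in\kk(E)\setminus\kk$ and $K=\kk(E)(u,v)$. The algebraically independent elements $u$, $v$, $u+t$ generate $K$ over $\kk(E)(v)$, $\kk(E)(u)$, $\kk(E)(u+v)$, respectively. But all rational maps $\Af^1\dashrightarrow E$ are constant. So on any model of any $K(y_1,\dots,y_r)$ the function $t$ is invariant under all $\Ga$-actions, and $\SAut$ is not transitive.
\end{oss}

\subsection{A two-dimensional example}

Take $X=\PP^1\times\PP^1$, so that $K=\kk(u,v)$, $K_1=\kk(v)$ and $K_2=\kk(u)$. Let $A$ be generated by the entries of the matrix
\[
\begin{pmatrix} y_1&uy_1&vy_1\\ y_2&uy_2&vy_2\end{pmatrix}.
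\]
Then $\Spec A$ is the variety of $2\times3$ matrices of rank at most one, and
\[
A[y_1^{-1}]=\kk[v,y_1^{\pm1}][u,y_2],\qquad A[y_2^{-1}]=\kk[u,y_2^{\pm1}][v,y_1].
\]
Thus each ruling has become a family of affine planes, and the two families are transversal. We now do the same for an arbitrary $K$.

\subsection{Construction of the model}\label{s:model}

Let $K=K_i(x_i)$, $1\le i\le n$, be independent cancellations, and assume $n\ge2$. As a subfield of $K$, each $K_i$ is finitely generated over $\kk$. Choose a finite set $S_i$ of field generators of $K_i$ with $1\in S_i$, and put $W_i=S_i\cup\{x_i\}$. Inside $L=K(y_1,\dots,y_n)$ consider the algebra
\begin{equation}\label{e:A}
A=\kk[W_1y_1,\dots,W_ny_n],
\end{equation}
generated by the products $wy_j$ with $w\in W_j$. Its fraction field is $L$. The subalgebra $C_i=\kk[S_iy_i]$ has fraction field $F_i=K_i(y_i)$.

\begin{lem}\label{l:poly}
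The ring $F_iA$ is a polynomial ring in $n$ variables over $F_i$.
\end{lem}

\begin{proof}
This ring contains $x_i=(x_iy_i)/y_i$, hence it contains the principal ideal domain $B_i=K_i[x_i]$, whose fraction field is $K$. For $j\ne i$, the $B_i$-submodule of $K$ spanned by the finite set $W_j$ is a nonzero fractional ideal, so it equals $B_ia_{ij}$ for some $a_{ij}\in K$. Over $B_i$ we may therefore replace the generators $W_jy_j$ by the single element $a_{ij}y_j$. Since $W_iy_i\subset F_i[x_i]$, we get
\[
F_iA=F_i[\,x_i,\ a_{ij}y_j\ (j\ne i)\,].
\]
These $n$ generators are algebraically independent over $F_i$, because the fraction field $L$ has transcendence degree $2n-n=n$ over $F_i$.
\end{proof}

\begin{lem}\label{l:span}
We have $\Der_\kk L=\sum_i\Der_{F_i}L$.
\end{lem}

\begin{proof}
Extend $\partial_i$ to $L$ by $\partial_iy_j=0$ for all $j$. By independence, the $\partial_i$ together with the $K$-derivations $\partial/\partial y_j$ form a basis of $\Der_\kk L$. Now $\partial_i$ vanishes on $F_i$, and $\partial/\partial y_j$ vanishes on $F_i$ for any $i\ne j$. Such an $i$ exists since $n\ge2$.
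\end{proof}

These two properties of $A$ are all that we need.

\begin{prop}\label{p:crit}
Let $A$ be a finitely generated $\kk$-domain with fraction field $L$. Let $C_1,\dots,C_s\subset A$ be finitely generated subalgebras with fraction fields $F_1,\dots,F_s$. Suppose that
\begin{enumerate}
\item[(a)] each $F_iA$ is a polynomial ring in $r_i\ge2$ variables over $F_i$;
\item[(b)] $\Der_\kk L=\sum_i\Der_{F_i}L$.
\end{enumerate}
Then $\Spec A$ has a smooth dense open subset which is infinitely transitive.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:field}]
For $n\ge2$, combine Lemmas~\ref{l:poly} and~\ref{l:span} with Proposition~\ref{p:crit}. For $n=1$ we have $K_1=\kk$, and the proposition applies to $A=\kk[x_1,y_1]$ and $C_1=\kk$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:crit}}\label{s:proof}

Put $\XX=\Spec A$ and $G=\SAut(\XX)$.

\subsubsection{Cylinders}
Write $F_iA=F_i[z_{i1},\dots,z_{ir_i}]$. Each $z_{ij}$ is an element of $A$ divided by an element of $C_i$. Each of the finitely many generators of $A$ is a polynomial in the $z_{ij}$ with coefficients in $F_i$. If $h_i\in C_i\setminus\{0\}$ is a common denominator for all these expressions, then
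\[
A[h_i^{-1}]=C_i[h_i^{-1}][z_{i1},\dots,z_{ir_i}].
\]
So the open set $U_i=\{h_i\ne0\}$ is a product $Z_i\times\kk^{r_i}$, where $Z_i=\Spec C_i[h_i^{-1}]$. For fixed $i$, the $\partial/\partial z_{ij}$ form a basis of $\Der_{F_i}L$. Hence by (b) there is a smooth dense open set $U\subseteq\bigcap_iU_i$, at every point of which the vector fields $\partial/\partial z_{ij}$, for all $i$ and $j$, span the tangent space.

\subsubsection{Tuples of points in $U$}
Let $P=(P_1,\dots,P_m)$ be a tuple of distinct points of $U$, and fix indices $i$ and $l$. Consider the nonzero vectors $v\in\kk^{r_i}$ for which the line $P_l+\kk v$, taken in the fiber of $U_i\to Z_i$ through $P_l$, contains no other point of the tuple. This excludes only finitely many directions. As $r_i\ge2$, the remaining vectors span $\kk^{r_i}$.

For such a $v$, the image of $P_l$ in the affine variety $Z_i\times(\kk^{r_i}/\kk v)$ differs from the images of the other points. So this variety has a regular function whose pullback $f\in A[h_i^{-1}]$ equals $1$ at $P_l$ and $0$ at the other points. The derivation $\partial_v=\sum_jv_j\,\partial/\partial z_{ij}$ of $A[h_i^{-1}]$ is locally nilpotent and kills $f$ and $h_i$. Hence
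\[
\delta=h_i^Nf\,\partial_v
\]
is locally nilpotent too. For large $N$ it sends the generators of $A$ into $A$, so $\exp(t\delta)$ defines a $\Ga$-action on $\XX$. The velocity of the diagonal action at $P\in\XX^m$ is
\[
(0,\dots,0,\ h_i(P_l)^Nv,\ 0,\dots,0),
\]
with the nonzero entry in position $l$.

As $i$, $l$ and $v$ vary, these velocities span $T_P\XX^m$. Choose actions $\varphi^1,\dots,\varphi^d$ whose velocities form a basis. The morphism
\[
\Af^d\to\XX^m,\qquad(t_1,\dots,t_d)\mapsto\varphi^1_{t_1}\cdots\varphi^d_{t_d}(P),
\]
is \'etale at the origin, so the orbit $G\cdot P$ contains a nonempty open subset of $\XX^m$. Any two such subsets meet. Thus all $m$-tuples of distinct points of $U$ lie in one $G$-orbit.

\subsubsection{Moving tuples into $U$}
The set $O=\bigcup_{g\in G}gU$ is open, smooth and $G$-invariant, so $G$ acts on it by elements of $\SAut(O)$. To see that $O$ is infinitely transitive, it remains to move any points $P_1,\dots,P_m\in O$ into $U$ by one element of $G$.

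Choose $g_l\in G$ with $g_lP_l\in U$. Write $g_l$ as a product of elements of $\Ga$-subgroups, and multiply all their parameters by a variable $t_l$. This gives an algebraic family $g_l(t_l)$ in $G$ with $g_l(0)=\mathrm{id}$ and $g_l(1)=g_l$. Put $g(t)=g_1(t_1)\cdots g_m(t_m)$ for $t\in\Af^m$. For each $l$, the condition $g(t)P_l\in U$ is open in $t$ and holds at the $l$-th standard basis vector. So for general $t$ it holds for all $l$ at once. \qed

\subsection{Decreasing the number of variables}

The proof of Theorems~\ref{t:field} and~\ref{t:geom} is now complete. We can get more by replacing $y_1,\dots,y_n$ with suitable linear forms in two variables.

\begin{teo}\label{t:two}
Under the hypothesis of Theorem~\ref{t:field}, the purely transcendental extension $K(y,z)$ has a smooth quasi-affine infinitely transitive model.
\end{teo}

\begin{proof}
For $n=1$ apply Proposition~\ref{p:crit} to $\kk[x_1,y,z]$ and $C_1=\kk$. Let $n\ge2$, and keep $S_i$, $W_i$ and $B_i$ from Section~\ref{s:model}. Let $V_i$ be the $\kk$-span, and $I_i$ the $B_i$-span, of the products $\prod_{j\ne i}w_j$ with $w_j\in W_j$. Since $W_i\subset B_i$, all products $w_1\cdots w_n$ lie in $I_i$. Thus
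\begin{equation}\label{e:WV}
W_jV_j\subset I_i\quad\text{for all }i,j.
\end{equation}

As $1\in V_i$, we have $I_i=q_i^{-1}B_i$ for some nonzero $q_i\in B_i$, and $q_iV_i$ generates the unit ideal of $B_i$. For each prime factor $p$ of $q_i$, the elements $b\in V_i$ with $p\mid q_ib$ therefore form a proper subspace. Choose $b_i\in V_i$ outside these finitely many subspaces. Then $q_i$ and $q_ib_i$ are coprime, that is,
\begin{equation}\label{e:I}
I_i=B_i+B_ib_i.
\end{equation}
Adding a constant to $b_2$ if necessary, we may assume $b_1\ne b_2$. Put
\[
\ell_i=y+b_iz,\qquad A=\kk[W_1\ell_1,\dots,W_n\ell_n],\qquad C_i=\kk[S_i\ell_i].
\]
The fraction fields of $A$ and $C_i$ are $L=K(y,z)$ and $F_i=K_i(\ell_i)$. We check the two conditions of Proposition~\ref{p:crit}.

(a) Let $M_i$ be the $B_i$-module spanned by all the sets $W_j\ell_j$. It has rank two, and $M_i\subset I_iy+I_iz$ by \eqref{e:WV}. If $c\in K$ and $c\ell_i\in M_i$, then $c,cb_i\in I_i$. By \eqref{e:I} this gives $cI_i\subset I_i$, so $c\in B_i$. Hence $M_i/B_i\ell_i$ is torsion-free, and so free of rank one. Write $M_i=B_i\ell_i\oplus B_i\ell_i'$. As in Lemma~\ref{l:poly}, we get $F_iA=F_i[x_i,\ell_i']$, and this is a polynomial ring because $L$ has transcendence degree two over $F_i$.

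(b) Extend $\partial_i$ by $\partial_iy=\partial_iz=0$. The derivations
\[
\frac{\partial}{\partial z}-b_i\frac{\partial}{\partial y}\qquad\text{and}\qquad\partial_i-z\,\partial_i(b_i)\frac{\partial}{\partial y}
\]
vanish on $F_i$. Since $b_1\ne b_2$, the span of all of them contains $\partial/\partial y$ and $\partial/\partial z$, and hence every $\partial_i$.
\end{proof}

\section{Examples}

We revisit two constructions of \cite[Section 3]{BKK} and count the variables they need.

\subsection{Quotients}

Let $\Gamma\subset\mathrm{GL}(V)$ be a finite group, with $d=\dim V\ge2$. In \cite{BKK} the main theorem is applied to the diagonal quotient $(V\times V)/\Gamma$. This variety needs no further stabilization.

\begin{prop}
The variety $(V\times V)/\Gamma$ is birational to $(V/\Gamma)\times\Af^d$ and has an infinitely transitive dense open subset.
\end{prop}

\begin{proof}
Let $A=\kk[V\times V]^\Gamma$, and let $C_1$, $C_2$ be the algebras of invariants of the two factors. Then $F_1=\kk(V)^\Gamma$ and $F_1A=(\kk(V)\otimes_\kk\kk[V])^\Gamma$. By Galois descent, the $\kk(V)$-vector space $\kk(V)\otimes_\kk V^*$ has a basis $z_1,\dots,z_d$ of $\Gamma$-invariant vectors. So $F_1A=F_1[z_1,\dots,z_d]$, and likewise for $F_2A$. This gives the first claim and condition (a) of Proposition~\ref{p:crit}. Condition (b) holds because the quotient map is generically \'etale and the fibers of the two projections of $V\times V$ are transversal.
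\end{proof}

\subsection{Conic bundles}

The hypersurfaces and complete intersections in \cite{BKK} are treated through their conic bundle structures. The fiber product argument of \cite[Lemma 3.1 and Corollary 3.2]{BKK}, combined with Theorem~\ref{t:two}, gives a uniform bound.

\begin{prop}
Let $X$ be an $n$-fold with $n$ birational conic bundle structures $\pi_i\colon X\dashrightarrow Y_i$, such that the tangent lines to the fibers span the tangent space at a general point. Then $X\times\Af^3$ is birational to an infinitely transitive variety.
\end{prop}

\begin{proof}
The field $K=\kk(X)$ is the function field of a smooth conic $Q_i$ over $\kk(Y_i)$. The diagonal is a section of both projections of $Q_i\times_{\kk(Y_i)}Q_i$, so each of them gives a cancellation of the function field of this product. Use the first to identify that field with $K(y)$. The derivation of the second kills $\kk(Y_i)$. It does not kill the first copy of $K$, since the two copies generate $K(y)$. So its restriction to $K$ is a nonzero $K(y)$-multiple of a nonzero vector field tangent to the fibers of $\pi_i$. These $n$ derivations and $\partial/\partial y$ are therefore linearly independent, and Theorem~\ref{t:two} applies to $K(y)$.
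\end{proof}

\end{document}
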